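\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Berg}{\mathcal{A}^2_\nu}
\newcommand{\TH}{\mathfrak{T}_\nu(H)}
\newcommand{\TK}{\mathfrak{T}_\nu(K)}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
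\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\rb}{\mathsf{b}}
\newcommand{\dpi}{\mathrm{d}\pi_\nu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Commutative Toeplitz algebras on bounded symmetric domains]{Coisotropic actions and the Gelfand theory of commutative Toeplitz algebras on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega=G/K$ be an irreducible bounded symmetric domain and let $H$ be any closed subgroup of $G$. We prove that the Toeplitz operators with $H$-invariant symbols commute on every weighted Bergman space $\Berg(\Omega)$ if and only if the generic $H$-orbit is coisotropic. This is also equivalent to all scalar holomorphic discrete series being multiplicity-free on $H$. The subgroup need not be reductive, and no antiholomorphic symmetry is assumed. We then determine every commutative algebra of this kind: it consists of all bounded functions of the spectral parameter that are uniformly continuous for a total variation metric. For radial symbols, in any rank, it is the algebra of bounded functions on partitions that are uniformly continuous for the logarithmic metric.
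\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The weighted Bergman spaces $\Berg$, $\nu>g-1$, of a bounded symmetric domain $\Omega=G/K$ of genus $g$ carry the scalar holomorphic discrete series $\pi_\nu$ of $G$. A closed subgroup $H\subseteq G$ therefore singles out a natural operator algebra: the $C^*$-algebra $\TH$ generated by the Toeplitz operators with bounded $H$-invariant symbols. Two questions have guided the study of these algebras. For which subgroups is $\TH$ commutative? When it is commutative, which algebra of functions is it? We answer the first question for the scale of all weights, and the second for each single weight.

On the disc, the commutative algebras were classified, under a richness assumption on the symbols, by Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV06}. On the ball, every maximal abelian subgroup gives a commutative algebra \cite{QV07}. Dawson, \'Olafsson and Quiroga-Barranco \cite{DOQ15} observed that $\TH$ is commutative whenever $\pi_\nu|_H$ is multiplicity-free, and proved the converse for compact $H$. They obtained commutativity for symmetric subgroups from a theorem of Kobayashi \cite{K08}. That theorem, like the general results of Faraut and Thomas \cite{FT99} and of Kobayashi \cite{K05}, rests on an antiholomorphic map that preserves the orbits.

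Symplectic geometry suggests a condition that involves no such map. Guillemin and Sternberg \cite{GS84} proposed actions with coisotropic generic orbits as the classical counterpart of multiplicity-free representations. For compact groups this principle is well established \cite{GS84,HW90}. For reductive subgroups, Kitagawa \cite{Ki21} relates coisotropic actions to bounds on multiplicities, and Rybnikov \cite{R03} proved an analogous statement for invariant differential operators on Riemannian homogeneous spaces. Our main result establishes the principle on $\Omega$ for every closed subgroup (see Theorem \ref{theo:criterion}):

\begin{theorem*}
For a closed subgroup $H\subseteq G$, the following are equivalent:
\begin{enumerate}
\item $\TH$ is commutative for every $\nu>g-1$.
\item $\TH$ is commutative for an unbounded set of weights $\nu$.
\item $\pi_\nu|_H$ is multiplicity-free for every $\nu>g-1$.
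\item The generic $H$-orbit in $\Omega$ is coisotropic.
\end{enumerate}
\end{theorem*}

Condition (4) can be checked by linear algebra at a generic point. The necessity of (4) is the usual semiclassical argument, going back to Berezin \cite{B75}. The substance of the theorem is that (4), which controls only the first term of a commutator as $\nu\to\infty$, forces the commutator to vanish exactly for each fixed $\nu$. We prove this in two steps. First, we construct Casimir functions of $H$ near the image of the moment map, even when that image consists of singular coadjoint orbits. Quantizing them shows that invariant functions commute to all orders for Berezin's formal product. Second, we show that for Berezin transforms of bounded operators, commuting to all orders implies commuting exactly.

The second question has so far been treated one group at a time. For radial symbols on the disc and the ball, the algebra consists of the slowly oscillating sequences \cite{S08,GMV13,BHV14}. Vertical and angular symbols on the half-plane were treated in \cite{HMV13,EMV15}. Related Gelfand theory has been developed recently in \cite{DFO25,R26}. In the classical cases, $T^\nu_a$ is diagonalized by a function $\gamma_a(\chi)=\int a\,d\sigma_\chi$, where the $\sigma_\chi$ are probability measures on the orbit space. Such a function is Lipschitz for the metric $d(\chi,\chi')=\|\sigma_\chi-\sigma_{\chi'}\|$. We show that, in all cases, nothing else constrains the algebra (see Theorem \ref{theo:gelfand} for the precise statement):

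\begin{theorem*}
Let $H\subseteq G$ be closed, let $\nu>g-1$, and suppose that $\TH$ is commutative. Then $\TH$ is the algebra $C_{b,u}(\Lambda,d)$ of all bounded uniformly continuous functions on its space $\Lambda$ of spectral parameters. The functions $\gamma_a$ are dense in it.
\end{theorem*}

Our starting point was the work of Dawson, Dewage and \'Olafsson \cite{DDO26}. Using Werner's quantum harmonic analysis (QHA) \cite{W84}, they identified $\TK$ with the algebra of uniformly continuous radial operators, and they recalled that on the disc such descriptions lead to the Gelfand theory. We complete that step in every rank, including the exceptional domains (see Theorem \ref{theo:radial}):

\begin{theorem*}
Let $\cM$ be the set of partitions $\bm=(m_1\geq\dots\geq m_r\geq0)$, where $r$ is the rank of $\Omega$. For every $\nu>g-1$,
\[
\TK\cong C_{b,u}(\cM,\rho),\qquad \rho(\bm,\bn)=\max_j\Big|\log\frac{1+m_j}{1+n_j}\Big|.
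\]
\end{theorem*}

Likewise, translation-invariant symbols on a tube domain give the bounded uniformly continuous functions on the symmetric cone. The nilpotent maximal abelian subgroup of the ball gives those on real hyperbolic space.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:QHA} collects the QHA estimates that we need for invariant symbols. In Section \ref{sec:star} we study Berezin's formal product and pass from formal to exact commutativity. Section \ref{sec:criterion} constructs the Casimir functions and proves the criterion. Section \ref{sec:gelfand} contains the Gelfand theory, and Section \ref{sec:examples} makes it explicit in the cases just mentioned.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded symmetric domains}
We refer to \cite{FK90,FK94} for the facts in this subsection and the next two. Let $\Omega\subseteq\C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization. Let $G$ be the identity component of its automorphism group, $K$ the stabilizer of $0$, and $\fg=\fk\oplus\fp$ the Cartan decomposition. We write $r$ for the rank, $\ra,\rb$ for the root multiplicities, and $g=(r-1)\ra+\rb+2$ for the genus. Then $n/r=(r-1)\ra/2+\rb+1$.

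Fix a Jordan frame $e_1,\dots,e_r$. Every $z\in\Omega$ is $K$-conjugate to a point $\sum t_je_j$ with $0\leq t_j<1$. The inner product of $\C^n$ and the Jordan triple determinant $h$ satisfy
\begin{equation}\label{eq:h}
|z|^2=\sum_{j=1}^r t_j^2,\qquad h(z):=h(z,z)=\prod_{j=1}^r(1-t_j^2).
\end{equation}
The measure $d\mu_0=h^{-g}dz$ is $G$-invariant. We regard functions on $\Omega$ as right $K$-invariant functions on $G$, and normalize Haar measure to agree with $\mu_0$. Let $\beta$ be the Bergman distance, and let $\omega$ be the invariant symplectic form with $\omega_0(v,u)=2\im\ip{v}{u}$.

\subsection{The Bergman space}
The function $h^\nu$ is $\mu_0$-integrable exactly when $\nu>g-1$. For such $\nu$, let $d\mu_\nu=c_\nu h^\nu d\mu_0$ be the corresponding probability measure. The Bergman space $\Berg$ consists of the holomorphic functions in $L^2(\mu_\nu)$ and has reproducing kernel $h(z,w)^{-\nu}$. We denote the normalized kernels by $k_z$ and the Bergman projection by $P^\nu$. Toeplitz operators and Berezin transforms are defined by
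\[
T^\nu_af=P^\nu(af),\qquad B^\nu(S)(z)=\ip{Sk_z}{k_z}_\nu .
\]
Both maps $a\mapsto T^\nu_a$ and $S\mapsto B^\nu(S)$ are injective, and $B^\nu(S)$ is real analytic.

\subsection{Polynomials on $\Omega$}
Under $K$, the holomorphic polynomials decompose into inequivalent irreducible spaces $\cP_\bm$, $\bm\in\cM$, homogeneous of degree $|\bm|=\sum m_j$. Let $\ip{\cdot}{\cdot}_F$ be the Fischer inner product. The theorem of Faraut and Kor\'anyi states that
\begin{equation}\label{eq:FK}
\ip{p}{q}_\nu=\sum_{\bm}\frac{\ip{p_\bm}{q_\bm}_F}{(\nu)_\bm},\qquad
(\nu)_\bm=\prod_{j=1}^r\prod_{i=0}^{m_j-1}\Big(\nu-(j-1)\frac{\ra}{2}+i\Big),
\end{equation}
where $p_\bm$ is the component of $p\in\Berg$ in $\cP_\bm$.

For a function $f$ that is smooth near $0$, we write $[f]=\sum_\gamma \partial^\gamma f(0)z^\gamma/\gamma!$ for the holomorphic part of its formal Taylor series. Since $h(z,0)=1$, we have
\begin{equation}\label{eq:taylor}
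[B^\nu(S)]=S1,\qquad [\,\overline{B^\nu(S)}\,]=S^*1.
\end{equation}

\subsection{The representation and the moment map}
Let $j$ be the complex Jacobian of the action. The formula $\pi_\nu(x)f(z)=j(x^{-1},z)^{\nu/g}f(x^{-1}\cdot z)$ defines a unitary representation of the universal cover of $G$, and a projective one of $G$. The translations $\lambda_x(S)=\pi_\nu(x)S\pi_\nu(x)^*$ form a genuine action of $G$, and
\[
B^\nu(\lambda_xS)(x\cdot z)=B^\nu(S)(z).
\]

For $X\in\fg$, let $X^\Omega$ be the induced real vector field and $X^{1,0}$ its holomorphic part. Then
\[
\dpi(X)f=-X^{1,0}f-\tfrac{\nu}{g}(\operatorname{div}X^{1,0})f,
\]
and this operator preserves polynomials. The $k_z$ are smooth vectors, so the Berezin transform, its covariance and \eqref{eq:taylor} make sense for products of the operators $\dpi(X)$.

\begin{lemma}\label{lem:moment}
The function $J_X=i\nu^{-1}B^\nu(\dpi(X))$ is real and independent of $\nu$. It satisfies
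\[
J_{\Ad(x)X}(x\cdot z)=J_X(z),\qquad [J_X]=J_X(0)+i\ip{z}{X^\Omega(0)},\qquad dJ_X=\omega(X^\Omega,\cdot).
\]
\end{lemma}

\begin{proof}
Reality follows from the skew-symmetry of $\dpi(X)$, and the first identity from covariance. The value $J_X(0)=-\frac ig\operatorname{div}X^{1,0}(0)$ does not depend on $\nu$, so neither does $J_X$.

Put $v=X^\Omega(0)$. For a polynomial $p$ with $p(0)=0$, skew-symmetry gives $\ip{\dpi(X)1}{p}_\nu=\overline{\partial_vp(0)}$. By \eqref{eq:FK}, $\dpi(X)1$ is therefore a constant plus $\nu\ip{z}{v}$. Now \eqref{eq:taylor} gives the second identity. The third follows from it at $0$, and then everywhere by covariance.
\end{proof}

\subsection{Closed subgroups}
Let $H\subseteq G$ be a closed subgroup with Lie algebra $\fh$. Its moment map is $J:\Omega\to\fh^*$, $J(z)(X)=J_X(z)$. The action of $H$ on $\Omega$ is proper. Hence there is an open dense set of \emph{principal} points $z$, at which the compact stabilizer $H_z$ acts trivially on $T_z\Omega/\fh\cdot z$. By the slice theorem, a principal orbit has an invariant neighborhood of the form $H/H_z\times(\text{a ball})$ \cite[Chapter 2]{DK00}.

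\begin{definition}
The action of $H$ is \textbf{coisotropic} if $(\fh\cdot z)^\omega\subseteq\fh\cdot z$ for all $z$ in some nonempty open subset of $\Omega$. The restriction $\pi_\nu|_H$ is \textbf{multiplicity-free} if the commutant $\pi_\nu(H)'$ is commutative.
\end{definition}

We give $Y=H\backslash\Omega$ the quotient of the metric $\beta$. Balls in $Y$ are images of balls in $\Omega$. Consequently, the cardinality of a $\delta$-separated subset of a ball of radius $R$ in $Y$ is bounded in terms of $R$ and $\delta$ alone.

An \textbf{invariant symbol} is a bounded Borel function on $Y$, viewed as a function on $\Omega$. The corresponding Toeplitz operators lie in $\pi_\nu(H)'$, and they generate $\TH$.

\section{Quantum harmonic analysis with invariant symbols}\label{sec:QHA}

The results of this section are used only for the Gelfand theory. We fix $\nu>g-1$.

\subsection{Convolutions}
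Let $\Phi=1\otimes\overline1$, and write $\Phi_z=k_z\otimes\overline{k_z}$, so that $\lambda_x(\Phi)=\Phi_{x\cdot0}$. For $c\in L^\infty(G)$ and a trace-class operator $A$, put $c*A=\int_Gc(x)\lambda_x(A)\,dx$. We recall from \cite[Section 3]{DDO26} that
\begin{equation}\label{eq:young}
\|c*A\|\leq c_\nu^{-1}\|c\|_\infty\|A\|_1,\qquad T^\nu_a=c_\nu\,a*\Phi .
\end{equation}
The operators $\Phi_z$ span a dense subspace of the trace class, because $B^\nu$ is injective.

\begin{lemma}\label{lem:smoothing}
For each $\varepsilon>0$ there is $C>0$ with the following property. For every real invariant symbol $a$ with $|a|\leq1$, there is a real $C$-Lipschitz function $a'$ on $Y$ with $|a'|\leq1$ and $\|T^\nu_a-T^\nu_{a'}\|\leq\varepsilon$.
\end{lemma}

\begin{proof}
Choose a smooth radial probability density $\psi$ supported so close to $0$ that $\|\psi*\Phi-\Phi\|_1\leq\varepsilon$. The function $a'=a*\psi$ is $H$-invariant and bounded by $1$, and its Lipschitz constant is bounded in terms of $\psi$. Since $T^\nu_{a'}=c_\nu\,a*(\psi*\Phi)$, the estimate follows from \eqref{eq:young}.
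\end{proof}

\subsection{Decay away from the diagonal}
We use the Kunze--Stein theorem \cite{C78}: for $1\leq q<2$, convolution by a function $F\in L^q(G)$ has norm at most $C_q\|F\|_q$ on $L^2(G)$.

\begin{lemma}\label{lem:decay}
There are finite numbers $\eta(R)$, $R\geq0$, tending to $0$ as $R\to\infty$, with the following property. If $F$ is a bounded Borel function on $\Omega\times\Omega$ that vanishes where $\beta(z,w)<R$, then the weak integral
\[
c_\nu^2\iint F(z,w)\,\Phi_z\Phi_w\,d\mu_0(z)\,d\mu_0(w)
\]
converges absolutely and has norm at most $\eta(R)\|F\|_\infty$.
\end{lemma}

\begin{proof}
We have $|\ip{k_{x\cdot0}}{k_{y\cdot0}}_\nu|=h(x^{-1}y\cdot0)^{\nu/2}$. Since $\nu>g-1$, the function $h^{\nu/2}$ lies in $L^q(\mu_0)$ for some $1\leq q<2$. For $f\in\Berg$, the function $z\mapsto\ip{f}{k_z}_\nu$ has $L^2(\mu_0)$-norm $c_\nu^{-1/2}\|f\|_\nu$. The claim follows with $\eta(R)=c_\nu C_q\|h^{\nu/2}1_{\{\beta(0,\cdot)\geq R\}}\|_q$.
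\end{proof}

\subsection{Density of Toeplitz operators}
For trivial $H$, the next statement was proved by Xia \cite{X15} on the ball and by Dewage \cite{D26} for large weights. For $H=K$ it is in \cite{DDO26}. The use of the Tauberian property of $\Phi$ follows Fulsche \cite{F20} and \cite{D26}.

\begin{proposition}\label{prop:density}
The Toeplitz operators with invariant symbols are dense in $\TH$.
\end{proposition}

\begin{proof}
It suffices to approximate a product $T^\nu_aT^\nu_b$. This product is the integral in Lemma \ref{lem:decay} with $F(z,w)=a(z)b(w)$. Up to an error $\eta(R)\|a\|_\infty\|b\|_\infty$, it therefore equals
\[
c_\nu^2\int_{G_R}\big(a\,b(\cdot\,u)\big)*A_u\,du,\qquad A_u=\Phi\lambda_u(\Phi),
\]
where $G_R=\{u\in G\mid\beta(0,u\cdot0)\leq R\}$ is compact.

The map $u\mapsto A_u$ is continuous in trace norm. So it is a uniform limit on $G_R$ of finite sums $\sum_k\psi_k(u)\lambda_{y_k}(\Phi)$ with bounded Borel functions $\psi_k$. By \eqref{eq:young}, the integral above is a norm limit of finite sums of operators $c*\lambda_y(\Phi)$, where $c$ is bounded and left $H$-invariant on $G$. Finally, $c*\lambda_y(\Phi)=c'*\Phi$ with $c'(x)=\int_Kc(xky^{-1})\,dk$, and $c'$ is an invariant symbol.
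\end{proof}

\section{The Berezin product}\label{sec:star}

\subsection{The formal product}
The following product is due to Berezin \cite{B75}; see also \cite{CGR95}. We include proofs of the properties that we use. Let $\hbar$ be a formal variable. For functions $f_1,f_2$ that are smooth near $0$, put
\begin{equation}\label{eq:star}
(f_1\star f_2)(0)=\sum_\bm\frac{\ip{[f_2]_\bm}{[\overline{f_1}]_\bm}_F}{(1/\hbar)_\bm}\in\C[[\hbar]].
\end{equation}
This makes sense because $1/(1/\hbar)_\bm=\hbar^{|\bm|}(1+O(\hbar))$. The expression is $K$-invariant, so we may set
\[
(f_1\star f_2)(x\cdot0)=\big((f_1\circ x)\star(f_2\circ x)\big)(0),\qquad x\in G.
\]
Thus $f_1\star f_2=\sum_l\hbar^lC_l(f_1,f_2)$, where the $C_l$ are $G$-invariant bidifferential operators and $C_0(f_1,f_2)=f_1f_2$. We extend $\star$ bilinearly over $\C[[\hbar]]$ to $C^\infty(U)[[\hbar]]$, for any open set $U\subseteq\Omega$. We write $[\cdot,\cdot]_\star$ for the commutator.

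\begin{lemma}\label{lem:star}
The product $\star$ is associative. For $X\in\fg$,
\begin{equation}\label{eq:Jstar}
J_X\star f=J_Xf-i\hbar X^{1,0}f,\qquad [J_X,f]_\star=-i\hbar X^\Omega f.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moment}, only the terms with $|\bm|\leq1$ occur in \eqref{eq:star} when one factor is $J_X$. They give the first formula in \eqref{eq:Jstar} and also $f\star J_X=J_Xf+i\hbar\overline{X^{1,0}}f$, first at $0$ and then everywhere by covariance. Subtracting gives the second formula.

Now let $\hbar=1/\nu$, and let $L,L'$ be finite products of operators $i\hbar\,\dpi(X)$. We have $B^\nu(LL')(0)=\ip{L'1}{L^*1}_\nu$, where $L'1$ and $L^*1$ are polynomials. By \eqref{eq:FK}, \eqref{eq:taylor} and covariance,
\[
B^\nu(LL')=B^\nu(L)\star B^\nu(L'),
\]
with a finite sum on the right. By \eqref{eq:Jstar} and induction, $B^\nu(L)$ is a polynomial in $\hbar$ whose constant term is the corresponding product of the $J_X$. The displayed identity holds for all small $\hbar>0$, hence also formally. So $\star$ is associative on the elements $B^\nu(L)$.

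If the associator of $\star$ were nonzero, its first nonzero coefficient would be a tridifferential operator that vanishes on polynomials in the $J_X$. But the $dJ_X$ span every cotangent space, so these polynomials realize every finite jet at every point. This is a contradiction.
\end{proof}

\subsection{Quantizing functions on $\fh^*$}
We call a function on an open subset of $\Omega$ or of $\fh^*$ \textbf{$\fh$-invariant} if the vector fields induced by $\fh$ annihilate it. The $\fh$-invariant functions on open subsets of $\fh^*$ are the local Casimir functions. The map in the next lemma is the usual symmetrization map, extended from polynomials to smooth functions.

\begin{lemma}\label{lem:Q}
Let $U\subseteq\Omega$ be open and let $\phi$ be smooth on an open set containing $J(U)$. There is $Q\phi\in C^\infty(U)[[\hbar]]$ such that:
\begin{enumerate}
\item $Q\phi=\phi\circ J+O(\hbar)$;
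\item $[f,Q\phi]_\star=0$ for every $\fh$-invariant $f\in C^\infty(U)$;
\item if $\phi$ is $\fh$-invariant, then so is every coefficient of $Q\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in\fh$, put $D=-i\hbar X^{1,0}$. By \eqref{eq:Jstar}, the $k$-th star power of $J_X$ is $J_X^{\star k}=(J_X+D)^k1$. Since $D$ is a derivation, we have, as formal series in $t$,
\[
\sum_{k\geq0}\frac{t^k}{k!}J_X^{\star k}=\exp\Big(\sum_{l\geq0}\frac{t^{l+1}}{(l+1)!}D^lJ_X\Big).
\]
Indeed, both sides solve $E'=(J_X+D)E$ with $E(0)=1$. The right side has the form $e^{tJ_X(z)}\sum_l\hbar^lP_l(z,tX)$. Here $P_0=1$, each $P_l$ is smooth in $z$ and polynomial in $X\in\fh$, and
\[
P_l(x\cdot z,\Ad(x)X)=P_l(z,X),\qquad x\in H.
\]
Let $P_l(z,\partial)$ be the constant coefficient differential operator on $\fh^*$ that multiplies $\xi\mapsto e^{\xi(X)}$ by $P_l(z,X)$. Define
\[
Q\phi(z)=\sum_{l\geq0}\hbar^l\,\big(P_l(z,\partial)\phi\big)(J(z)).
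\]
Then (1) holds. For $x\in H$ near the identity, $Q\phi(x\cdot z)=Q(\phi\circ\Ad^*(x))(z)$, which gives (3).

For $\phi(\xi)=\xi(X)^k$ we have $Q\phi=J_X^{\star k}$, and this commutes with $f$ by Lemma \ref{lem:star}. These powers span the polynomials on $\fh^*$. Each coefficient of $[f,Q\phi]_\star(z)$ depends linearly on a finite jet of $\phi$ at $J(z)$. Hence (2) holds for all $\phi$.
\end{proof}

\subsection{From formal to exact commutativity}
In general, an asymptotic expansion as $\nu\to\infty$ says nothing about a fixed $\nu$. Here it does, because $h$ has no critical point other than the origin.

\begin{lemma}\label{lem:unique}
Let $\Theta\in L^1(\mu_\nu)$ be real analytic on $\Omega$. If $\int\Theta\,d\mu_\alpha=O(\alpha^{-N})$ as $\alpha\to\infty$ for every $N$, then $\int\Theta\,d\mu_\alpha=0$ for all $\alpha\geq\nu$.
\end{lemma}

\begin{proof}
Let $\zeta\in S^{2n-1}$ and $s\in\R$ with $s\zeta\in\Omega$. By \eqref{eq:h}, $-\log h(s\zeta)=s^2E(s,\zeta)$, where $E\geq1$ is real analytic, even in $s$ and nondecreasing in $|s|$. Hence $u=s\sqrt{E}$ is real analytic with $\partial u/\partial s\geq1$, and $|u|\to\infty$ as $s\zeta$ approaches $\partial\Omega$. So $s=s(u,\zeta)$ is a real analytic function on $\R\times S^{2n-1}$. In polar coordinates,
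\[
\frac1{c_\alpha}\int\Theta\,d\mu_\alpha=\int_0^\infty e^{-\alpha u^2}\theta(u)\,du,\qquad
\theta(u)=e^{gu^2}\int_{S^{2n-1}}\Theta(s\zeta)\,s^{2n-1}\frac{\partial s}{\partial u}\,d\zeta .
\]
The function $\theta$ is real analytic on $\R$, because the sphere is compact. Moreover $\int_0^\infty e^{-\nu u^2}|\theta|\,du<\infty$.

Suppose $\theta\not\equiv0$. Then $\theta(u)=cu^k+O(u^{k+1})$ for some $k$ and some $c\neq0$. The integral is then asymptotic to a nonzero multiple of $\alpha^{-(k+1)/2}$. Since $c_\alpha\geq c_\nu$, this contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $S,T$ be bounded operators on $\Berg$ and let $z\in\Omega$. If $[B^\nu(S),B^\nu(T)]_\star(z)=0$, then $B^\nu(ST-TS)(z)=0$.
\end{proposition}

\begin{proof}
By covariance we may take $z=0$. For $\alpha\geq\nu$ put
\begin{equation}\label{eq:F}
F(\alpha)=\ip{T1}{S^*1}_\alpha-\ip{S1}{T^*1}_\alpha=\sum_\bm\frac{b_\bm}{(\alpha)_\bm}.
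\end{equation}
Here the $b_\bm$ are given by \eqref{eq:FK}. They do not depend on $\alpha$, and $\sum|b_\bm|/(\nu)_\bm<\infty$.

The ratio $(\nu)_\bm/(\alpha)_\bm$ is a product of factors in $(0,1]$, one for each box of $\bm$. If $|\bm|\geq N$, keeping only the boxes of a subpartition of size $N$ shows that this ratio is at most $C_N\alpha^{-N}$. Thus the terms with $|\bm|\geq N$ contribute $O(\alpha^{-N})$ to $F(\alpha)$.

By \eqref{eq:taylor} and \eqref{eq:star}, the asymptotic expansion of $F$ in powers of $\hbar=1/\alpha$ is therefore $[B^\nu(S),B^\nu(T)]_\star(0)$, which vanishes. Apply Lemma \ref{lem:unique} to $\Theta=T1\cdot\overline{S^*1}-S1\cdot\overline{T^*1}$. We obtain $B^\nu(ST-TS)(0)=F(\nu)=0$.
\end{proof}

\section{Coisotropic actions and the commutativity criterion}\label{sec:criterion}

\subsection{Casimir functions near the image of the moment map}
Near a regular point of $\fh^*$, the Casimir functions separate the local coadjoint orbits. However, $J(\Omega)$ may contain no regular point, and near a singular point there may be very few Casimir functions. We produce enough of them by using a transversal to the coadjoint orbit, as in \cite{We83}, together with the Killing form of the ambient algebra $\fg$.

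\begin{proposition}\label{prop:casimir}
Suppose that the action of $H$ is coisotropic, and let $k$ be the codimension of the principal orbits. There are a principal point $z_0$ and smooth $\fh$-invariant functions $\phi_1,\dots,\phi_k$, defined near $J(z_0)$ in $\fh^*$, such that the differentials of the $\phi_j\circ J$ at $z_0$ are linearly independent.
\end{proposition}

\begin{proof}
For $\xi\in\fh^*$, let $b_\xi(X,X')=\xi([X,X'])$. The radical of this form is the Lie algebra of the stabilizer of $\xi$. Let $W$ be a nonempty open set of principal points with coisotropic orbits. Choose $z_0\in W$ so that the rank of $b_{J(z_0)}$ is maximal over $W$.

Put $\xi_0=J(z_0)$, and let $\fs$ be the radical of $b_{\xi_0}$. Let $L$ be the identity component of $H_{z_0}$, with Lie algebra $\fl\subseteq\fs$. We denote annihilators in $\fh^*$ by a superscript $\circ$.

\medskip\noindent{\bf Step 1: a decomposition of $\fh$.}
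By Lemma \ref{lem:moment}, $dJ_{z_0}$ has kernel $(\fh\cdot z_0)^\omega$ and image $\fl^\circ$. By equivariance, the kernel meets $\fh\cdot z_0$ in $\fs\cdot z_0$. Since the orbit is coisotropic, we get isomorphisms of $L$-modules
\[
\fs/\fl\cong(\fh\cdot z_0)^\omega\cong(T_{z_0}\Omega/\fh\cdot z_0)^* .
\]
As $z_0$ is principal, $\fs/\fl$ is a trivial $L$-module of dimension $k$.

The Killing form $\kappa$ of $\fg$ is negative definite on $\fl$. Let $\fl'$ be the $\kappa$-orthogonal complement of $\fl$ in $\fh$. Put $\fa=\fs\cap\fl'$, and let $\fq$ be an $L$-invariant complement of $\fa$ in $\fl'$. Then
\[
\fh=\fl\oplus\fa\oplus\fq,\qquad\fs=\fl\oplus\fa,\qquad\dim\fa=k,
\]
and $L$ fixes $\fa$ pointwise. The form $b_{\xi_0}$ is nondegenerate on $\fq$.

Consider the affine space $\Sigma=\xi_0+\fq^\circ$. Each of its elements is uniquely of the form
\[
\xi=\xi'+\kappa(Z,\cdot),\qquad \xi'\in\xi_0+(\fl\oplus\fq)^\circ,\quad Z\in\fl,
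\]
and $\xi'$ is fixed by $L$.

\medskip\noindent{\bf Step 2: the rank of $b_{\xi'}$ is at most $\dim\fq$ for $\xi'$ near $\xi_0$.}
Let $\Omega^L$ be the fixed point set of $L$. It is a submanifold with tangent space $(T_{z_0}\Omega)^L$ at $z_0$. For $X\in\fl$, the differential $dJ_X$ vanishes at the points of $\Omega^L$. So, near $z_0$, the map $J$ sends $\Omega^L$ into the affine space $\xi_0+(\fl^\circ)^L$.

Averaging over $L$ shows that $dJ_{z_0}$ maps $(T_{z_0}\Omega)^L$ onto $(\fl^\circ)^L$. Hence $J(W)$ contains a neighborhood of $\xi_0$ in that affine space. In particular it contains every $\xi'$ near $\xi_0$. The claim follows from the choice of $z_0$.

\medskip\noindent{\bf Step 3: for $A\in\fa$ and $\xi\in\Sigma$ near $\xi_0$, the radical of $b_\xi$ meets $A+\fq$.}
The form $b_{\xi'}$ is nondegenerate on $\fq$. So there is a unique $A_\xi\in A+\fq$ with $b_{\xi'}(A_\xi,\fq)=0$. By Step 2, $A_\xi$ lies in the radical of $b_{\xi'}$. Since $L$ fixes $A$ and $\xi'$ and preserves $\fq$, uniqueness shows that $L$ fixes $A_\xi$. Thus $[Z,A_\xi]=0$, and for every $X\in\fh$,
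\[
b_\xi(A_\xi,X)=b_{\xi'}(A_\xi,X)+\kappa(Z,[A_\xi,X])=\kappa([Z,A_\xi],X)=0 .
\]

\medskip\noindent{\bf Step 4: the Casimir functions.}
The map $\Psi:H\times\Sigma\to\fh^*$, $\Psi(x,\xi)=\Ad^*(x)\xi$, is a submersion near $(e,\xi_0)$, because $\ad^*(\fh)\xi_0=\fs^\circ$ and $\fs^\circ+\fq^\circ=\fh^*$.

Fix $A\in\fa$. We claim that the differential of $(x,\xi)\mapsto\xi(A)$ vanishes on $\ker d\Psi$ near $(e,\xi_0)$. By left translation it is enough to consider $x=e$. A vector in the kernel is then a pair $(X,\dot\xi)$ with $\dot\xi=-\ad^*(X)\xi\in\fq^\circ$. By Step 3,
\[
\dot\xi(A)=\dot\xi(A_\xi)=b_\xi(X,A_\xi)=0 .
\]
Hence there is a smooth function $\phi_A$ near $\xi_0$ with $\phi_A(\Ad^*(x)\xi)=\xi(A)$ for $(x,\xi)$ near $(e,\xi_0)$. It is $\fh$-invariant.

The differential of $\phi_A$ at $\xi_0$ agrees with $A$ on both $\fs^\circ$ and $\fq^\circ$, so it equals $A$. Therefore $d(\phi_A\circ J)_{z_0}=\omega(A^\Omega(z_0),\cdot)$. This depends injectively on $A$, since $\fa\cap\fl=0$. It remains to let $A$ run through a basis of $\fa$.
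\end{proof}

\subsection{Formal commutativity}

\begin{proposition}\label{prop:formal}
If the action of $H$ is coisotropic, there is a nonempty open set $U\subseteq\Omega$ on which any two smooth $\fh$-invariant functions commute for $\star$.
\end{proposition}

\begin{proof}
Take $z_0$ and $\phi_j$ from Proposition \ref{prop:casimir}, and put $u_j=\phi_j\circ J$. Near $z_0$, the orbits have codimension $k$, and $u_1,\dots,u_k$ are $\fh$-invariant with independent differentials. Let $U$ be a small coordinate box around $z_0$ whose first coordinates are the $u_j$. The algebra $\cI$ of smooth $\fh$-invariant functions on $U$ then consists of the smooth functions of $u_1,\dots,u_k$. Since the $C_l$ are $G$-invariant, $\cI[[\hbar]]$ is closed under $\star$.

Fix $f\in\cI$, and suppose that $[f,\cI]_\star\neq0$. Let $l$ be the least integer such that $\delta=C_l(f,\cdot)-C_l(\cdot,f)$ is nonzero on $\cI$. For every $F=F_0+\hbar F_1+\dots\in\cI[[\hbar]]$ we have
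\begin{equation}\label{eq:leading}
[f,F]_\star=\hbar^l\delta F_0+O(\hbar^{l+1}).
\end{equation}
By associativity, $[f,\cdot]_\star$ is a derivation for $\star$. So \eqref{eq:leading} shows that $\delta$ is a derivation of the commutative algebra $\cI$. In other words, $\delta$ is a vector field in the variables $u_1,\dots,u_k$.

By Lemma \ref{lem:Q}, $Q\phi_j$ lies in $\cI[[\hbar]]$, has constant term $u_j$, and commutes with $f$. Now \eqref{eq:leading} gives $\delta u_j=0$ for all $j$. Thus $\delta=0$, which is a contradiction.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{theo:criterion}
For a closed subgroup $H\subseteq G$, the following are equivalent:
\begin{enumerate}
\item $\TH$ is commutative for every $\nu>g-1$.
\item $\TH$ is commutative for an unbounded set of weights $\nu$.
\item $\pi_\nu|_H$ is multiplicity-free for every $\nu>g-1$.
\item The action of $H$ on $\Omega$ is coisotropic.
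\end{enumerate}
In that case every principal orbit is coisotropic.
\end{theorem}

\begin{proof}
Assume (4), and let $S,T\in\pi_\nu(H)'$. Their Berezin transforms are $H$-invariant. By Propositions \ref{prop:formal} and \ref{prop:exact}, $B^\nu(ST-TS)$ vanishes on a nonempty open set. It is real analytic, so it vanishes identically, and $ST=TS$. This proves (3). Since $\TH\subseteq\pi_\nu(H)'$, (3) implies (1). Clearly (1) implies (2).

Assume (2), and let $z$ be a principal point. After conjugating $H$ we may suppose that $z=0$. Let $u,v\in\C^n$ be normal to the orbit through $0$. By the slice theorem, there are smooth real invariant symbols $a,b$ such that, uniformly on $\Omega$,
\[
a(w)=2\operatorname{Re}\ip{w}{u}+O(|w|^2),\qquad b(w)=2\operatorname{Re}\ip{w}{v}+O(|w|^2).
\]
By \eqref{eq:FK}, $\int|w|^4d\mu_\nu=O(\nu^{-2})$. Hence $T^\nu_a1=\ip{\cdot}{u}+O(\nu^{-1})$ in $\Berg$, and similarly for $b$. Using \eqref{eq:FK} again,
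\[
\ip{(T^\nu_aT^\nu_b-T^\nu_bT^\nu_a)1}{1}_\nu=2i\im\ip{T^\nu_b1}{T^\nu_a1}_\nu=\frac{2i}{\nu}\im\ip{u}{v}+O(\nu^{-3/2}).
\]
It follows that $\omega_0(u,v)=0$. So the normal space is isotropic, and so is its product with $i$, which is $(\fh\cdot0)^\omega$. This says that the orbit is coisotropic, and proves (4).
\end{proof}

Every real hypersurface is coisotropic, so we obtain in particular:

\begin{corollary}
If a closed subgroup $H\subseteq G$ has an orbit of codimension one, then $\pi_\nu|_H$ is multiplicity-free and $\TH$ is commutative for every $\nu>g-1$.
\end{corollary}

\begin{remark}
For $\nu>(r-1)\ra/2$, formula \eqref{eq:FK} still defines a Hilbert space carrying a unitary representation $\pi_\nu$ \cite{FK90}. This range includes the Hardy space. The implication (4)$\Rightarrow$(3) holds throughout it. Indeed, the proof of Proposition \ref{prop:exact} shows that $F(\alpha)=0$ for all large $\alpha$. The series \eqref{eq:F} converges uniformly for $\operatorname{Re}\alpha\geq\nu$, so $F(\nu)=0$ by analytic continuation.
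\end{remark}

\begin{remark}
We do not know whether commutativity of $\TH$ for a single weight already implies (4) for every closed subgroup $H$.
\end{remark}

\section{Gelfand theory of commutative Toeplitz algebras}\label{sec:gelfand}

In this section $\nu>g-1$ is fixed, and $H$ is a closed subgroup for which $\TH$ is commutative.

\subsection{The spectral parameters}
For a character $\chi$ of $\TH$, an invariant symbol $a$ and a Borel set $E\subseteq Y$, write
\[
\gamma_a(\chi)=\chi(T^\nu_a),\qquad\sigma_\chi(E)=\gamma_{1_E}(\chi).
\]
Thus $\gamma_a(\chi)$ is the integral of $a$ against the finitely additive probability measure $\sigma_\chi$. We metrize the characters by the total variation distance
\[
d(\chi,\chi')=\sup\{\gamma_a(\chi)-\gamma_a(\chi')\mid a\text{ a real invariant symbol},\ |a|\leq1\}.
\]

\begin{definition}
A character $\chi$ is \textbf{tight} if $\sup\sigma_\chi(E)=1$, the supremum being over bounded Borel sets $E\subseteq Y$. A \textbf{space of spectral parameters} is a set $\Lambda$ of tight characters that is dense in the Gelfand spectrum of $\TH$.
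\end{definition}

The set of all tight characters is such a space. To see this, let $E_k$ be an increasing sequence of balls that exhausts $Y$. Then $T^\nu_{1_{E_k}}$ increases strongly to the identity. So almost every character, for the spectral measure of any vector, is tight. Every nonempty open subset of the spectrum has positive measure for some vector, and hence contains a tight character.

The explicit diagonalizations in the literature are also of this form. Suppose that the $T^\nu_a$ are simultaneously unitarily equivalent to multiplication by continuous functions $\gamma_a(\chi)=\int a\,d\sigma_\chi$ on an $L^2$-space whose measure has full support, where the $\sigma_\chi$ are Borel probability measures on $Y$. Then the point evaluations form a space of spectral parameters.

\subsection{Localization of characters}
Denote by $D(y,R)$ the open ball in $Y$ with center $y$ and radius $R$.

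\begin{lemma}\label{lem:local}
For each $\varepsilon\in(0,1)$ there is $R>0$ such that every tight character $\chi$ satisfies $\sigma_\chi(D(y,R))>1-\varepsilon$ for some $y\in Y$.
\end{lemma}

\begin{proof}
Choose $R_0$ with $\eta(R_0)<\varepsilon/4$. Take a ball of $\sigma_\chi$-measure greater than $1-\varepsilon/2$, and divide it into finitely many Borel sets $E_i$ of diameter at most $1$. Write $i\nsim j$ if $\dist(E_i,E_j)>R_0$. Since $\chi$ is multiplicative, Lemma \ref{lem:decay} gives
\[
\sum_{i\nsim j}\sigma_\chi(E_i)\sigma_\chi(E_j)=\chi\Big(\sum_{i\nsim j}T^\nu_{1_{E_i}}T^\nu_{1_{E_j}}\Big)\leq\eta(R_0).
\]
As $\sum_i\sigma_\chi(E_i)>1/2$, some $i$ satisfies $\sum_{j:\,i\nsim j}\sigma_\chi(E_j)\leq2\eta(R_0)<\varepsilon/2$. All the remaining $E_j$ lie in $D(y,R_0+3)$, for any $y\in E_i$.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $\Lambda$ be a set of tight characters and let $\varepsilon\in(0,1)$. There are $R>0$ and a finite partition $\Lambda=\Lambda_1\cup\dots\cup\Lambda_M$ with the following property. Each $\Lambda_i$ is a union of sets $\Lambda_{i,y}$, indexed by points $y\in Y$ at mutual distances greater than $4R$. Each $\Lambda_{i,y}$ has $d$-diameter at most $\varepsilon$, and $\sigma_\chi(D(y,R))>1-\varepsilon$ for $\chi\in\Lambda_{i,y}$.
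\end{lemma}

\begin{proof}
Put $\varepsilon'=\varepsilon/7$, and let $\mathcal N$ be a maximal $1$-separated subset of $Y$. By Lemma \ref{lem:local} there is $R$ such that each $\chi\in\Lambda$ can be assigned a center $y\in\mathcal N$ with $\sigma_\chi(D(y,R))>1-\varepsilon'$. Let $C$ be the constant of Lemma \ref{lem:smoothing} for $\varepsilon'$. Divide each $D(y,R)$ into $N$ Borel sets $E_{y,l}$, possibly empty, of diameter at most $\varepsilon'/C$. The number $N$ can be chosen independent of $y$.

Define the type of a character with center $y$ to be the vector $(\lfloor N\sigma_\chi(E_{y,l})/\varepsilon'\rfloor)_{l\leq N}$. There are finitely many types. Suppose that $\chi,\chi'$ have the same center and type, and let $a$ be real with $|a|\leq1$. Replace $a$ by the function $a'$ of Lemma \ref{lem:smoothing}. Then replace $a'$ by the function $a''$ that equals one of the values of $a'$ on each $E_{y,l}$ and vanishes outside $D(y,R)$. These replacements change each of $\gamma_a(\chi)$ and $\gamma_a(\chi')$ by at most $3\varepsilon'$. Also $|\gamma_{a''}(\chi)-\gamma_{a''}(\chi')|\leq\varepsilon'$. Thus $d(\chi,\chi')\leq7\varepsilon'=\varepsilon$.

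Each point of $\mathcal N$ has boundedly many others within distance $4R$. So $\mathcal N$ can be colored with finitely many colors in such a way that distinct points of the same color are more than $4R$ apart. Sort the characters by type and by the color of their center.
\end{proof}

\subsection{A description of the algebra}

\begin{theorem}\label{theo:gelfand}
Suppose that $\TH$ is commutative, and let $\Lambda$ be a space of spectral parameters. Then $T^\nu_a\mapsto\gamma_a|_\Lambda$ extends to an isometric $*$-isomorphism
\[
\TH\cong C_{b,u}(\Lambda,d),
\]
and the functions $\gamma_a$ are uniformly dense in $C_{b,u}(\Lambda,d)$. In particular, the Gelfand spectrum of $\TH$ is the uniform compactification of $(\Lambda,d)$.
\end{theorem}

\begin{proof}
Since $\Lambda$ is dense, restricting the Gelfand transform to $\Lambda$ is isometric. Each $\gamma_a$ is Lipschitz. So the range is a unital $C^*$-subalgebra of $C_{b,u}(\Lambda,d)$, and the $\gamma_a$ are dense in the range by Proposition \ref{prop:density}. By the Stone--Weierstrass theorem, it remains to show that the $\gamma_a$ separate the characters of $C_{b,u}(\Lambda,d)$.

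Two distinct such characters are the limits along two ultrafilters $\mathcal U,\mathcal V$ on $\Lambda$. Choose a real $f\in C_{b,u}(\Lambda,d)$ with limits $1$ and $0$ along them. The sets $E=\{f>2/3\}\in\mathcal U$ and $F=\{f<1/3\}\in\mathcal V$ are at a distance $\delta\in(0,2]$ from each other. Apply Lemma \ref{lem:cluster} with $\varepsilon=\delta/24$. There are $i,j$ with $E\cap\Lambda_i\in\mathcal U$ and $F\cap\Lambda_j\in\mathcal V$. We will construct a real invariant symbol $a$ with
\begin{equation}\label{eq:separate}
\gamma_a\geq\delta/4\ \text{ on }E\cap\Lambda_i,\qquad\gamma_a\leq-\delta/4\ \text{ on }F\cap\Lambda_j .
\end{equation}

Call $y$ an $E$-center if $\Lambda_{i,y}$ meets $E$, and call $y'$ an $F$-center if $\Lambda_{j,y'}$ meets $F$. Say that such centers are matched if their distance is at most $2R$. Each center is matched with at most one center of the other kind. Consider the sets $D(y,R)\cup D(y',R)$ for matched pairs, together with the balls of radius $R$ around unmatched centers. These countably many sets are pairwise disjoint.

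For a matched pair, choose $\chi\in E\cap\Lambda_{i,y}$ and $\chi'\in F\cap\Lambda_{j,y'}$. Choose a real invariant symbol $a_0$ with $|a_0|\leq1$ and $\gamma_{a_0}(\chi)-\gamma_{a_0}(\chi')\geq\delta-\varepsilon$. Let $c$ be the mean of these two values, and put $a=a_0-c$ on $D(y,R)\cup D(y',R)$. Put $a=1$ on the ball around each unmatched $E$-center, $a=-1$ on the ball around each unmatched $F$-center, and $a=0$ elsewhere. Then $|a|\leq2$.

If $y$ is matched and $\chi''\in\Lambda_{i,y}$, then
\[
\gamma_a(\chi'')\geq\gamma_{a_0}(\chi'')-c-4\varepsilon\geq\frac{\delta-\varepsilon}2-5\varepsilon\geq\frac\delta4 .
\]
If $y$ is unmatched, then $\gamma_a\geq1-3\varepsilon\geq\delta/4$ on $\Lambda_{i,y}$. The $F$-centers are treated in the same way. This proves \eqref{eq:separate}, and so $\gamma_a$ has different limits along $\mathcal U$ and $\mathcal V$.
\end{proof}

\section{The radial Toeplitz algebra and other examples}\label{sec:examples}

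In the examples below, the measures $\sigma_\chi$ come from families of probability densities of the form $p_s(x)=Z(s)^{-1}e^{\ip{s}{\tau(x)}}$. For such a family, the standard comparison of the Hellinger and total variation distances reads
\begin{equation}\label{eq:hellinger}
2(1-A)\leq\|p_s-p_{s'}\|_1\leq2\sqrt{1-A^2},\qquad A=\int\sqrt{p_sp_{s'}}=\frac{Z\big(\frac{s+s'}2\big)}{\sqrt{Z(s)Z(s')}} .
\end{equation}

\subsection{Radial symbols}
Let $P_\bm$ be the orthogonal projection of $\Berg$ onto $\cP_\bm$. The $K$-invariant bounded operators are the operators $S_f=\sum_\bm f(\bm)P_\bm$ with $f\in\ell^\infty(\cM)$. So $\cM$ is a space of spectral parameters for $\TK$.

We need one inclusion from the description of $\TK$ in \cite[Section 4.6]{DDO26}. We give a short proof for completeness.

\begin{lemma}[\cite{DDO26}]\label{lem:DDO}
If $S$ is radial and $x\mapsto\lambda_x(S)$ is norm continuous, then $S\in\TK$.
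\end{lemma}

\begin{proof}
Put $\varphi_\nu=c_\nu h^\nu$, so that $B^\nu(T^\nu_a)=a*\varphi_\nu$. Convolution of radial functions is commutative. Hence $\varphi_\nu*S$ and $T^\nu_{B^\nu(S)}$ have the same Berezin transform, and are equal. It follows that $(\psi*\varphi_\nu)*S$ is a Toeplitz operator with bounded radial symbol for every $\psi\in L^1(\mu_0)^K$. The functions $\psi*\varphi_\nu$ are dense in $L^1(\mu_0)^K$, because $a\mapsto a*\varphi_\nu$ is injective on $L^\infty$. So $\psi*S\in\TK$ for all $\psi\in L^1(\mu_0)^K$. Along a radial approximate identity, $\psi*S\to S$ in norm.
\end{proof}

\begin{theorem}\label{theo:radial}
Let $\nu>g-1$ and $\rho(\bm,\bn)=\max_j|\log\frac{1+m_j}{1+n_j}|$. Then $S_f\in\TK$ if and only if $f\in C_{b,u}(\cM,\rho)$.
\end{theorem}

\begin{proof}
We first show that $d\leq C\rho$, which gives necessity. Let $V$ be the Euclidean Jordan algebra of the maximal tube subdomain. It has unit $e=\sum e_j$, determinant $\Delta$ and conical functions $\Delta_{\mathbf s}$. For a radial symbol $a$ and $x\in V$ with eigenvalues $x_j\in(0,1)$, put $\tilde a(x)=a(\sum\sqrt{x_j}\,e_j)$.

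The eigenvalue $\gamma_a(\bm)$ is the normalized trace of $T^\nu_aP_\bm$. It is therefore the average of $a$ against $K_\bm(z,z)\,d\mu_\nu(z)$, where $K_\bm$ is the reproducing kernel of $\cP_\bm$. By \cite[Section 3]{FK90}, the value of $K_\bm(z,z)$ at $z=\sum\sqrt{x_j}\,e_j$ is a constant times the average of $\Delta_\bm$ over the $\operatorname{Aut}(V)$-orbit of $\sum x_je_j$. Comparing polar coordinates on $\C^n$ and on $V$, we get
\[
\gamma_a(\bm)=\frac1{Z(\bm)}\int_{0<x<e}\tilde a(x)\,\Delta_\bm(x)\Delta(x)^{\rb}\Delta(e-x)^{\nu-g}\,dx .
\]
The beta integral \cite[Theorem VII.1.7]{FK94} evaluates $Z$ for all real $s_j\geq0$:
\[
Z(\mathbf s)=C\prod_{j=1}^r\frac{\Gamma(s_j+p_j)}{\Gamma(s_j+p_j+q)},\qquad p_j=\frac nr-(j-1)\frac{\ra}2\geq1,\quad q=\nu-\frac nr>0 .
\]
The second derivative of the logarithm of the $j$-th factor is
\[
\sum_{i\geq0}\big((s_j+p_j+i)^{-2}-(s_j+p_j+q+i)^{-2}\big)\leq C(1+s_j)^{-2}.
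\]
Hence the quantity $A$ in \eqref{eq:hellinger} satisfies $-\log A\leq C\rho(\bm,\bn)^2$ whenever $\rho(\bm,\bn)\leq1$. Since $d\leq2$ always, this proves $d\leq C\rho$.

For sufficiency we may assume that $f$ is bounded and $\rho$-Lipschitz, since such functions are dense in $C_{b,u}(\cM,\rho)$. Let $\epsilon_j$ be the $j$-th unit vector. Whenever $\bm+\epsilon_j\in\cM$, we have
\begin{equation}\label{eq:lip}
|f(\bm+\epsilon_j)-f(\bm)|\leq C/(1+m_j).
\end{equation}
Let $X\in\fp$ and $v=X^\Omega(0)$. The field $X^{1,0}$ is $\partial_v$ plus a homogeneous quadratic field. By skew-symmetry, $\dpi(X)=\partial_v^*-\partial_v$ on polynomials.

The Fischer adjoint of $\partial_v$ is the operator $M$ of multiplication by $\ip{z}{v}$. It maps $\cP_\bm$ into $\bigoplus_j\cP_{\bm+\epsilon_j}$ \cite{U86}. By \eqref{eq:FK},
\[
[S_f,\partial_v^*]=\sum_{j=1}^r\sum_\bm\Big(\nu+m_j-(j-1)\frac\ra2\Big)\big(f(\bm+\epsilon_j)-f(\bm)\big)P_{\bm+\epsilon_j}MP_\bm .
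\]
For fixed $j$, the summands have mutually orthogonal domains and mutually orthogonal ranges. Also $\|M\|\leq C|v|$ on $\Berg$. By \eqref{eq:lip}, the commutator has norm at most $C|v|$. Applying this to $\overline f$ and taking adjoints gives the same bound for $[S_f,\partial_v]$.

Polynomials are analytic vectors, so they form a core for $\dpi(X)$. Consequently $\|\lambda_{\exp X}(S_f)-S_f\|\leq C|v|$. Since $G=\exp(\fp)K$, the map $x\mapsto\lambda_x(S_f)$ is norm continuous. Lemma \ref{lem:DDO} completes the proof.
\end{proof}

For $r=1$ this is the description obtained in \cite{S08,GMV13,BHV14}.

\subsection{Translation-invariant symbols}
Suppose that $\Omega$ is biholomorphic to a tube $\R^n+iO$, and let $H$ be the group of real translations. Then $\Berg$ becomes the Bergman space of a weight $w(y)$, and the invariant symbols are the functions of $y\in O$. Put
\[
Z(\xi)=\int_Oe^{-2\ip{y}{\xi}}w(y)\,dy .
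\]
The Fourier--Laplace transform turns $T^\nu_a$ into multiplication by
\[
\gamma_a(\xi)=Z(\xi)^{-1}\int_Oa(y)e^{-2\ip{y}{\xi}}w(y)\,dy
\]
on $\Lambda=\{\xi\mid Z(\xi)<\infty\}$; see \cite[Chapter XIII]{FK94} and \cite{QV07} for the two cases below. Here $d$ is exactly the $L^1$-distance in \eqref{eq:hellinger}. So $d(\xi,\xi')\to0$ if and only if $A\to1$.

\begin{corollary}
Let $\nu>g-1$.
\begin{enumerate}
\item If $\Omega$ is of tube type and $O$ is its symmetric cone, then $\TH\cong C_{b,u}(O)$, where $O$ carries its invariant Riemannian metric.
\item If $\Omega$ is the unit ball, realized as the tube over $O=\{y_n>|y'|^2\}$, then $\TH$ is the algebra of bounded uniformly continuous functions on real hyperbolic $n$-space.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $w=\Delta^{\nu-g}$, $\Lambda=O$ and $Z=C\Delta^{n/r-\nu}$. If $e^{t_1},\dots,e^{t_r}$ are the eigenvalues of $\xi'$ relative to $\xi$, then $A=\prod_j\cosh(t_j/2)^{n/r-\nu}$. The Riemannian distance is a multiple of $|t|$, so it tends to $0$ exactly when $A\to1$.

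In (2), $w=(y_n-|y'|^2)^{\nu-n-1}$. Write $\xi=s^{-2}(u,1)$ with $u\in\R^{n-1}$ and $s>0$. These points make up $\Lambda$, and $Z=Cs^{2\nu-n-1}e^{|u|^2/(2s^2)}$. A direct computation gives
\[
A=\Big(\frac{2ss'}{s^2+s'^2}\Big)^{\nu-\frac{n+1}2}\exp\Big(-\frac{|u-u'|^2}{4(s^2+s'^2)}\Big).
\]
This tends to $1$ exactly when the hyperbolic distance between $(u,s)$ and $(u',s')$ in the upper half-space tends to $0$.

In both cases the result follows from Theorem \ref{theo:gelfand}.
\end{proof}

\end{document}
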